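\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amssymb}

\newtheorem{dfn}{Definition}[section]
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{rmk}[dfn]{Remark}
\newtheorem{lem}[dfn]{Lemma}

\newcommand{\midd}{\,|\,}
\newcommand{\W}{\mathcal{W}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\p}{\partial}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\Vir}{\mathrm{Vir}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\low}{\mathrm{low}}

\newenvironment{prf}{\noindent \textit{Proof} \ }{\hfill $\Box$\vskip 0.7em}
\newenvironment{prfn}[1]{\vskip 1em \noindent \textit{Proof of #1} \ }{\hfill $\Box$\vskip 0.7em}

\begin{document}
\title{Minimal Systems of $\W$-Constraints for Simple Singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Liu, Yang and Zhang proved that the $\ell$ infinite families of $\W$-constraints of a simple singularity of type $X_\ell$ determine its total descendant potential up to a constant factor. We show that a single constraint, the residue of one explicit field of the $\W$-algebra, already does so. For generic generators of the $\W$-algebra, we also decide which sets of the standard constraints containing the string equation determine the potential, apart from finitely many such sets. In particular, two standard constraints suffice, which is optimal, and so do the Virasoro constraints together with any other standard one. The last assertion fails for special generators in types $A_7$, $A_8$ and $D_8$.
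\end{abstract}

\section{Introduction}

By the Witten--Kontsevich theorem \cite{W1, Ko}, the partition function of two-dimensional topological gravity is, up to a constant factor, the only formal power series in $t^0,t^1,\dots$ that satisfies the Virasoro constraints
\begin{equation}\label{vira}
L_m\tau=0,\quad m\ge-1.
\end{equation}
This system is highly redundant. The operators $L_{-1}$ and $L_2$ generate all the others, so the string equation $L_{-1}\tau=0$ and one more equation characterize the partition function.

The above function is the total descendant potential of the $A_1$ singularity. For a simple singularity of type $X_\ell$, the potential is also a generating function of Fan--Jarvis--Ruan--Witten invariants \cite{FJR}. Bakalov and Milanov \cite{BM} proved that it satisfies $a_{(m)}\tau=0$ for every element $a$ of the $\W$-algebra of type $X_\ell$ and every $m\ge0$. Taking for $a$ the generators of this algebra, one obtains $\ell$ families of constraints
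\[W_{i,m}\tau=0,\quad i=1,\dots,\ell,\quad m\ge0,\]
which we call standard. The first family consists of the Virasoro constraints. The standard constraints have a unique solution up to a factor. This is due to Adler and van Moerbeke \cite{AvM} in type $A$, and to Liu, Yang and Zhang \cite{LYZ} in general. It was later extended to other dilaton shifts by means of higher Airy structures \cite{BBCCN}. The argument of \cite{LYZ, BBCCN} uses one equation for each of the infinitely many variables. It is natural to ask how many of the constraints are really needed, and which ones. The closest earlier results are the following.
\begin{enumerate}
\item One can multiply each standard constraint by a time variable and take the sum. In type $A$ this gives a single equation with a unique solution, see Alexandrov \cite{Al}, Zhou \cite{Zh}, and Mironov, Mishnyakov, Morozov and Rashkov \cite{MMMR}. This equation is not itself of the form $a_{(m)}\tau=0$.
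\item Some $\W$-algebras are known to be generated by few fields under operator products: by those of weights $2$ and $3$ in type $A$ (see \cite{Li}), by the Pfaffian field in type $D$ \cite{LF}, and, by computer calculation, by the field of weight $5$ in type $E_6$ \cite{KMST, IIM}. The constraints of such fields imply all the others.
\item The Virasoro constraints alone fix the higher genus terms if one prescribes the genus zero part and the form of the genus expansion \cite{DZ}. In the present paper $\tau$ is an arbitrary formal power series, and then they do not suffice for $\ell\ge2$.
\end{enumerate}

Our main result, Theorem \ref{main-thm}, gives the minimal number of constraints for every ADE type. It is one if all constraints $a_{(m)}\tau=0$ are allowed, and it is two if only standard constraints are allowed. Moreover, for generic generators, and for those obtained from the explicit elements of \cite{Fr, BM}, \emph{any} standard constraint outside the first family suffices when it is added to $L_{-1}\tau=L_2\tau=0$. This holds even when the corresponding field generates a proper subalgebra of the $\W$-algebra. One might hope for the same statement with arbitrary generators, but we show that it is false. What remains undecided is described in Remark \ref{open}.

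We illustrate the first result with the $A_1$ singularity. The free boson that defines the operators in \eqref{vira} also defines $L_m$ for $m\le-2$. The residue of the normally ordered square of the derivative of the Virasoro field gives the constraint
\begin{equation}\label{A1}
\sum_{m\ge-1}(m+2)(m+3)\,L_{-m-5}L_m\,\tau=0.
\end{equation}
Following \cite{LYZ}, put $\deg t^p=p+\frac12$. Because of the dilaton shift, the terms of lowest degree in $L_m$ and $L_{-m-5}$ are nonzero multiples of $\p/\p t^{m+1}$ and $t^{m+3}$. So the lowest homogeneous part of a solution of \eqref{A1} is annihilated by a vector field
\[\sum_{p\ge0}c_p\,t^{p+2}\frac{\p}{\p t^p},\quad c_p\ne0.\]
By looking at the variable with the largest index, we see that such a polynomial is constant. Hence a solution with $\tau(0)=0$ vanishes. The general case of the first result is similar. The second result is harder, since we must find enough elements in a subalgebra about which very little is assumed.

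In Section 2 we recall the $\W$-constraints and state the main theorem. In Section 3 we prove its first two parts, except for a lemma on subalgebras, which is proved in Section 4. In Section 5 we give examples of generators to which the theorem applies, and construct the counterexamples.

\section{The $\W$-algebra and its twisted module}\label{sec-2}

We follow \cite{BM, LYZ}, and refer to \cite{Kac} for vertex algebras. Let $(Q,(\ \midd\ ))$ be a root lattice of ADE type $X_\ell$, with root system $\Phi$, Weyl group $W$ and Coxeter number $h$. Let $m_1\le\dots\le m_\ell$ be the exponents, and put $d_i=m_i+1$ and $i^*=\ell+1-i$, so that $m_i+m_{i^*}=h$. We identify $\h=\C\otimes Q$ with its dual. We denote by $R=\bigoplus R_d$ the ring of $W$-invariant polynomials on $\h$, and by $R_+$ its ideal of positive degree. The elements of $R_+^2$ are called decomposable.

We regard the Heisenberg vertex algebra $\F=S(\h[t^{-1}]t^{-1})$ as the algebra of differential polynomials in an $\h$-valued variable $x$, by putting
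\[\phi\,t^{-n-1}=\frac1{n!}(\phi\midd x^{(n)}).\]
The element $\omega=\frac12(x\midd x)$ is a conformal vector of central charge $\ell$. We write $L_n=\omega_{(n+1)}$, and $T=L_{-1}$ is the total derivative. The \emph{weight} is the eigenvalue of $L_0$, so $x^{(n)}$ has weight $n+1$. The \emph{length} of a monomial is the number of its factors. The \emph{symbol} $\bar a$ of $a\in\F$ is the polynomial on $\h$ obtained by setting $x'=x''=\dots=0$. If $a$ has weight $d$, then $\bar a$ is its part of length $d$.

The $\W$-algebra is the vertex subalgebra
\[\W=\{a\in\F\mid {e^\alpha}_{(0)}a=0\ \mbox{ for all }\alpha\in\Phi\},\]
where ${e^\alpha}_{(0)}$ are the screening operators of the lattice vertex algebra $V_Q$. It contains $\omega$ and is fixed pointwise by $W$. It is stable under complex conjugation and under all automorphisms of $Q$, in particular under $-1$. We call the eigenvectors of $-1$ even and odd.

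\begin{thm}[\cite{FF, FKRW}]\label{thm-gen}
There are elements $w_1,\dots,w_\ell\in\W$ of weights $d_1,\dots,d_\ell$, whose symbols $I_1,\dots,I_\ell$ generate $R$, such that the ordered normally ordered monomials in the elements $T^nw_i$ form a basis of $\W$.
\end{thm}

By a \emph{system of generators} we mean any elements $w_i\in\W$ of weights $d_i$ whose symbols generate $R$. Every such system has the property stated in the theorem. The weight $1$ part of $\W$ is zero, and the weight $2$ part is $\C\omega$. We take $w_1=\omega$.

Since $\F$ is a unitary Virasoro module, every Virasoro submodule of $\W$ is a direct sum of irreducible highest weight modules. Every $w\in\W$ of positive weight can be written uniquely as
\[w=w^\circ+Tw',\quad L_1w^\circ=0,\]
and the \emph{quasi-primary part} $w^\circ$ lies in the Virasoro submodule generated by $w$. Let $\Vir$ be the subalgebra generated by $\omega$, and suppose that $\ell\ge2$. We call a nonzero primary vector of $\W$ \emph{low} if its weight is $d_2$ or $d_2+1$. By Theorem \ref{thm-gen}, $\W$ coincides with $\Vir$ in weights less than $d_2$. In weight $d\in\{d_2,d_2+1\}$ it is spanned by $\Vir$, $T\W$ and the generators of weight $d$. So the symbol identifies the space of primary vectors of such a weight with $R_d$ modulo the powers of $I_1$.

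\begin{dfn}\label{regular}
A generator $w$ of weight $d$ is called regular if
\begin{itemize}
\item[\rm(R1)] $w_{(2d-3)}w\ne0$;
\item[\rm(R2)] either $d=2$, or the vertex subalgebra generated by $\omega$ and $w^\circ$ contains a low primary vector.
\end{itemize}
\end{dfn}
We will see in Section \ref{sec-5} that generic generators are regular, and give explicit regular systems.

Let $\sigma$ be a Coxeter transformation and $\zeta=e^{2\pi\sqrt{-1}/h}$. Choose a basis $\phi^1,\dots,\phi^\ell$ of $\h$ with $\sigma\phi^j=\zeta^{m_j}\phi^j$, and let $\phi_1,\dots,\phi_\ell$ be the dual basis. On the space
\[\hat M=\C[[t^{j,p}\mid j=1,\dots,\ell;\ p\ge0]],\quad \deg t^{j,p}=p+\frac{m_j}h,\]
we have the operators
\[\phi^j[p+\tfrac{m_j}h]=\frac{\Gamma(\frac{m_j}h+p+1)}{\Gamma(\frac{m_j}h)}\frac{\p}{\p t^{j,p}},\quad
\phi_j[-p-\tfrac{m_j}h]=\frac{\Gamma(\frac{m_j}h)}{\Gamma(\frac{m_j}h+p)}\,t^{j,p}.\]
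We extend $\phi[r]$ linearly in $\phi$, putting $\phi[r]=0$ for the eigenvectors $\phi$ whose eigenvalue is not $e^{2\pi\sqrt{-1}r}$. Then $\phi[r]$ has degree $-r$, it vanishes for $r\in\Z$, and $[\phi[r],\psi[-r]]=r(\phi\midd\psi)$ for eigenvectors with these modes. Define the $\h$-valued field $\hat x(\lambda)$ by $(\phi\midd\hat x(\lambda))=\sum_r\phi[r]\lambda^{-r-1}$. The dilaton shift $t^{1,1}\mapsto t^{1,1}-1$ turns it into
\[x(\lambda)=\gamma(\lambda)+\hat x(\lambda),\quad \gamma(\lambda)=\xi\,\lambda^{1/h},\quad \xi=-h\,\phi^1.\]

The field $Y^M(a,\lambda)$ of a monomial $a\in\F$ is given by the Wick formula, as a sum over all ways of contracting disjoint pairs of its factors. A contracted pair of total weight $k$ is replaced by a constant multiple of $\lambda^{-k}$. The other factors are evaluated on $x(\lambda)$ and normally ordered. The constants, which can be found in \cite[Section 2]{LYZ}, are invariant under the isometries of $\h$ that commute with $\sigma$. If $\sigma a=a$, then $Y^M(a,\lambda)=\sum_{m\in\Z}a_{(m)}\lambda^{-m-1}$. The polynomials in $\hat M$ thus form a $\W$-module. We put $W_{i,m}=(w_i)_{(m)}$, so that $W_{1,0}=L_{-1}$ gives the string equation.

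\begin{thm}[\cite{BM, LYZ}]\label{thm-BM}
The total descendant potential $\D\in\hat M$ of the singularity $X_\ell$ satisfies $a_{(m)}\D=0$ for all $a\in\W$ and $m\ge0$. Every $\tau\in\hat M$ with $W_{i,m}\tau=0$ for all $i$ and all $m\ge0$ is a multiple of $\D$, and we can normalize $\D$ by $\D(0)=1$.
\end{thm}

We say that a set of constraints \emph{determines} $\D$ if its space of solutions in $\hat M$ is $\C\D$.

\begin{thm}[Main Theorem]\label{main-thm}
Let $w_1,\dots,w_\ell$ be a system of generators of $\W$.
\begin{itemize}
\item[\rm(a)] Let $v=\sum_i(Tw_i)_{(-1)}Tw_{i^*}$. The single constraint $v_{(0)}\tau=0$, that is,
\begin{equation}\label{single}
\sum_{i=1}^\ell\sum_{n\ge0}(n+1)(n+2)\,W_{i^*,-n-3}\,W_{i,n}\,\tau=0,
\end{equation}
determines $\D$. No single standard constraint determines $\D$.
\item[\rm(b)] Suppose that $\ell\ge2$ and that the generators are regular. Let $\Sigma$ be a set of standard constraints which contains $W_{1,0}$ and some $W_{j,n}$ with $n\ge2m_j+1$. Then $\Sigma$ determines $\D$ if and only if it contains some $W_{i,m}$ with $i\ge2$. In particular, for every $i\ge2$, each of the systems
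\begin{align}
&L_{-1}\tau=W_{i,m}\tau=0&&(\mbox{for any one } m\ge2m_i+1),\label{two}\\
&L_{-1}\tau=L_2\tau=W_{i,m}\tau=0&&(\mbox{for any one } m\ge0)\label{three}
\end{align}
determines $\D$.
\item[\rm(c)] In types $A_7$, $A_8$ and $D_8$ there is a system of generators, with some $w_i$ of weight $8$, such that the constraints $W_{1,m}$, $W_{i,m}$ $(m\ge0)$ together do not determine $\D$.
\end{itemize}
\end{thm}

Note that only finitely many sets containing $W_{1,0}$ are excluded by the hypothesis of (b).

\section{Proof of the Main Theorem}\label{sec-3}

For $0\ne\tau\in\hat M$ let $\tau_\low$ be its homogeneous part of lowest degree, which is a polynomial. The \emph{leading part} of an operator is its nonzero homogeneous part of lowest degree. We use repeatedly the following observation from \cite{LYZ}. If an operator annihilates $\tau$, then its leading part annihilates $\tau_\low$. To prove that some constraints determine $\D$, it suffices to show that $\tau_\low$ is constant for every nonzero solution, since we can apply this to $\tau-\tau(0)\D$.

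If $I\in R_d$, then $\sigma\xi=\zeta\xi$ implies that $I(\xi)=0$ unless $h$ divides $d$, and that
\[\sigma\,\nabla I(\xi)=\zeta^{d-1}\nabla I(\xi).\]
The vector $\xi$ lies on no reflection hyperplane, so the vectors $\psi_i=\nabla I_i(\xi)$ form a basis of $\h$ \cite[Section 3.19]{Hum}. The next lemma extends the computation of \cite[Section 3]{LYZ}.

\begin{lem}\label{lem-lead}
Let $a\in\F$ be $\sigma$-invariant, of weight $d$ and length at most $N$, and let $A$ be its part of length $N$. Then $a_{(m)}=\sum_{k=0}^Na^k_{(m)}$, where $a^k_{(m)}$ is homogeneous of degree $d-m-1-k(1+\frac1h)$, and
\begin{align*}
a^N_{(m)}&=\Res\,\lambda^mA(\gamma),\qquad
a^{N-1}_{(m)}=\Res\,\lambda^m\,dA_\gamma(\hat x)+c,\\
a^{N-2}_{(m)}&=\tfrac12\Res\,\lambda^m:d^2A_\gamma(\hat x,\hat x):+\,l+c'.
\end{align*}
Here $dA_\gamma$, $d^2A_\gamma$ are the first and second variations of $A$ at $\gamma$. The constants $c,c'$ can occur only in degree $0$, and the term $l$, which is linear in the operators $\phi[r]$, only in non-integer degree. In particular, if $a\in\W$ has weight $2\le d\le h$ and symbol $I$, and $\psi=\nabla I(\xi)$, then for all $m\in\Z$
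\begin{equation}\label{lead}
a_{(m)}=\delta_{d,h}\,\delta_{m,-2}\,I(\xi)+\psi[m+\tfrac{d-1}h]+\mbox{terms of higher degree}.
\end{equation}
\end{lem}
\begin{prf}
Let $a^k_{(m)}$ be the sum of the terms of the Wick formula which contain $\gamma$ exactly $k$ times. Put $\deg\lambda=-1$. Then $\hat x^{(n)}(\lambda)$ has degree $n+1$, a contraction has degree equal to the weight of the contracted pair, and $\gamma^{(n)}(\lambda)$ has degree $n+1-(1+\frac1h)$. This gives the degree of $a^k_{(m)}$. A contraction lowers the length by two, which gives the three formulas. For \eqref{lead} take $N=d$ and note that $\frac{d-1}h\notin\Z$.
\end{prf}

In particular, every $a_{(m)}$ is continuous on $\hat M$, and the identities between modes that involve only finite sums hold on $\hat M$. This applies to the commutator formula and to the Borcherds identity for nonnegative products. We also have
\begin{equation}\label{nop}
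(a_{(-1)}b)_{(n)}\tau=\sum_{j<0}a_{(j)}b_{(n-j-1)}\tau+\sum_{j\ge0}b_{(n-j-1)}a_{(j)}\tau
\end{equation}
for all $\tau\in\hat M$. Indeed, this holds for polynomials. By Lemma \ref{lem-lead} the summands lower the degree by at most a constant independent of $j$, and all but finitely many of them annihilate the polynomials of a given degree. So both sides are well defined and continuous.

\begin{lem}\label{lem-free}
Let $\mathfrak a$ be a Lie algebra of operators spanned by some of the $W_{i,m}$, $m\ge0$. If infinitely many $W_{i,m}$, $m\ge0$, are not among them, then the space of $\tau\in\hat M$ with $\mathfrak a\tau=0$ is infinite dimensional.
\end{lem}
\begin{prf}
By \eqref{lead}, the leading parts of the $W_{i,m}$, $m\ge0$, form a basis of the space of constant vector fields. So they freely generate the algebra $P=\C[\p/\p t^{j,p}]$, whose dual space is $\hat M$ under the pairing $(Z,\tau)\mapsto(Z\tau)(0)$. Each $W_{i,m}$ acts on $P$ from the right as multiplication by its leading part, up to terms of lower order for the grading dual to that of $\hat M$. By the Poincar\'e--Birkhoff--Witt theorem, $P$ is therefore a free right $U(\mathfrak a)$-module, with a basis given by the monomials in the leading parts of the remaining $W_{i,m}$. The space of solutions is dual to $P/P\mathfrak a$.
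\end{prf}

\begin{prfn}{Theorem \ref{main-thm} (a)}
From \eqref{nop} and $(Tw)_{(j)}=-j\,w_{(j-1)}$ we see that $v_{(0)}$ is $-2$ times the operator in \eqref{single}. By \eqref{lead}, the leading part of the latter is the vector field
\[X=\sum_{i=1}^\ell\sum_{n\ge0}(n+1)(n+2)\,\psi_{i^*}[-n-2-\tfrac{m_i}h]\;\psi_i[n+\tfrac{m_i}h].\]
The constant term of \eqref{lead} does not occur, because $-n-3\ne-2$.

Let $f$ be a nonconstant polynomial, and let $n$ be the largest index such that $f$ depends on some $t^{j,n}$. The terms of $Xf$ that involve the variables $t^{j,n+2}$ are
\[(n+1)(n+2)\sum_{i=1}^\ell\psi_{i^*}[-n-2-\tfrac{m_i}h]\;\psi_i[n+\tfrac{m_i}h]\,f.\]
The first factors are linearly independent linear forms in the $t^{j,n+2}$. The second factors form a basis of the span of the $\p/\p t^{j,n}$. Hence $Xf\ne0$. So $\tau_\low$ is constant for every nonzero solution of \eqref{single}. The last assertion follows from Lemma \ref{lem-free} with $\mathfrak a=\C W_{i,m}$.
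\end{prfn}

For $\tau\in\hat M$ we put
\[K(\tau)=\{a\in\W\mid a_{(n)}\tau=0\ \mbox{ for all } n\ge0\}.\]
By the commutator formula, $K(\tau)$ is closed under the nonnegative products, and by \eqref{nop} it is closed under the $(-1)$-st product. Also $a\in K(\tau)$ if and only if $Ta\in K(\tau)$. So $K(\tau)$ is a vertex subalgebra of $\W$.

\begin{lem}\label{lem-K}
Let $w\in\W$ have weight $d\ge2$, and suppose that $L_{-1}\tau=w_{(m)}\tau=0$ for some $m\ge0$.
\begin{itemize}
\item[\rm(i)] If $m\ge2d-1$ and $w_{(2d-3)}w\ne0$, then $\omega\in K(\tau)$.
\item[\rm(ii)] If $\omega\in K(\tau)$, then $w^\circ\in K(\tau)$.
\end{itemize}
\end{lem}
\begin{prf}
Since $[L_{-1},w_{(k)}]=-k\,w_{(k-1)}$, we have $w_{(k)}\tau=0$ for $0\le k\le m$.

(i) Put $n=2d-3$. The Borcherds identity gives
\[\sum_{j=0}^2\binom2j(w_{(n+j)}w)_{(3-j)}=\sum_{j=0}^n(-1)^j\binom nj\left(w_{(2+n-j)}w_{(1+j)}+w_{(1+n-j)}w_{(2+j)}\right).\]
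The right hand side annihilates $\tau$. On the left, $w_{(n)}w$ is a nonzero multiple of $\omega$, while $w_{(n+1)}w=0$ and $w_{(n+2)}w$ is a multiple of the vacuum. So $L_2\tau=0$. The operators $L_{-1}$ and $L_2$ generate all $L_k$ with $k\ge-1$.

(ii) We have $[w_{(0)},\omega_{(k)}]=(w_{(0)}\omega)_{(k)}$, so $w_{(0)}\omega\in K(\tau)$. By skew-symmetry,
\[w_{(0)}\omega=T\big((d-1)w+Tw''\big)\]
for some $w''\in\W$. Thus $(d-1)w+Tw''\in K(\tau)$. Since $K(\tau)$ is a Virasoro submodule, it contains the quasi-primary part $(d-1)w^\circ$ of this element.
\end{prf}

The main step is the following lemma, which is proved in the next section.

\begin{lem}\label{lem-key}
Let $\ell\ge2$, and let $V\subset\W$ be a vertex subalgebra containing $\omega$ and a low primary vector. Then the constraints $a_{(n)}\tau=0$ $(a\in V,\ n\ge0)$ determine $\D$.
\end{lem}

\begin{prfn}{Theorem \ref{main-thm} (b)}
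If $\Sigma$ consists of Virasoro constraints, then it has infinitely many independent solutions, by Lemma \ref{lem-free} applied to the span of the $W_{1,m}$. Now suppose that $\Sigma$ contains $W_{i,m}$ with $i\ge2$, and let $\tau$ be a solution. By (R1) for $w_j$ and Lemma \ref{lem-K} (i), we have $\omega\in K(\tau)$. By Lemma \ref{lem-K} (ii), we have $w_i^\circ\in K(\tau)$. By (R2) for $w_i$, the subalgebra $K(\tau)$ contains a low primary vector. Lemma \ref{lem-key} with $V=K(\tau)$ shows that $\tau\in\C\D$.
\end{prfn}

\section{Subalgebras containing a low primary vector}\label{sec-4}

In this section we prove Lemma \ref{lem-key}. Let $u\in V$ be a low primary vector. We study the space $\bar V\subset R$ of symbols of the elements of $V$. For polynomials $f,g$ on $\h$ we put $f\circ g=(\nabla f\midd\nabla g)$, and we denote by $f''$ the Hessian of $f$, regarded as a symmetric operator on $\h$.

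\begin{lem}\label{lem-wick}
Let $a,b\in\F$ be homogeneous with symbols $f,g$. Write
\[a=f+(a_1\midd x')+(a_2\midd x'')+\cdots,\]
where $a_1,a_2$ are polynomial vector fields on $\h$, and the omitted terms contain a higher derivative or a product of derivatives. Define $b_1,b_2$ similarly. Then
\begin{gather}
\overline{a_{(-1)}b}=fg,\qquad \overline{a_{(1)}b}=f\circ g,\notag\\
\overline{a_{(3)}b}=\tfrac12\tr(f''g'')+6(a_2\midd\nabla g)+6(\nabla f\midd b_2)-6(a_1\midd b_1).\label{third}
\end{gather}
If $a$ has weight $d$, and $b$ has length at most $N$ with part $B$ of length $N$, then $a_{(0)}b$ has length at most $N+d-2$, and its part of that length is $D_fB$. Here $D_f$ is the derivation of $\F$ that commutes with $T$ and satisfies $D_fx=T\nabla f$.
\end{lem}
\begin{prf}
We apply the Wick theorem to $Y(a,z)b$. The contraction of $(\phi\midd x^{(k)})$ in $a$ with $(\psi\midd x^{(l)})$ in $b$ is $(-1)^k(k+l+1)!\,(\phi\midd\psi)\,z^{-k-l-2}$. A term contributes to the symbol only if no derivative remains after the contractions. The power $z^{-2}$ then comes from one contraction with $k=l=0$. The power $z^{-4}$ comes from two such contractions, or from one with $k+l=2$. The longest terms of $a_{(0)}b$ come from one contraction between $f$ and $B$, and the residue of $(l+1)!\,z^{-l-2}e^{zT}\nabla f$ is $T^{l+1}\nabla f$.
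\end{prf}

Thus $\bar V$ is a graded subalgebra of $R$ which contains $I_1$ and is closed under $\circ$. For $f\in R_+$, the derivation $f\circ$ preserves $R_+$ and $R_+^2$. We use two known facts from invariant theory.
\begin{itemize}
\item[(F1)] The $W$-invariant polynomial $1$-forms on $\h$ are the combinations of $dI_1,\dots,dI_\ell$ with coefficients in $R$ \cite{So}. Equivalently, the equivariant vector fields are such combinations of the $\nabla I_j$.
\item[(F2)] In type $E$, if $f,g\in R_+$ are homogeneous and indecomposable, and $\deg f+\deg g-2$ is one of the $d_k$, then $f\circ g$ is indecomposable. This follows from Givental's description of the linearized convolution of invariants \cite{Gi}; see also \cite[Theorem 1.5]{DPP}.
\end{itemize}
If $a\in\W$ has weight $d$, then $a_1$ and $a_2$ are equivariant of degrees $d-2$ and $d-3$, so (F1) applies to them. If moreover $a$ has parity $(-1)^d$, then $a_1=0$.

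The following criterion allows us to treat proper subalgebras.

\begin{lem}\label{lem-crit}
Let $\h=\h'\oplus\h''$ be an orthogonal decomposition, where $\h'$ is spanned by vectors $\nabla I(\xi)$ with $I\in\bar V$ homogeneous of degree at most $h$. Suppose that $\h''=0$, or that there is $G\in\bar V$ of degree $h+2$ with $G(\xi)=0$ and $\nabla G(\xi)=0$, such that $H=G''(\xi)$ vanishes on $\h'$ and is diagonalizable on $\h''$ with positive eigenvalues. Then the constraints of $V$ determine $\D$.
\end{lem}
\begin{prf}
Let $\tau\ne0$ be a solution. By \eqref{lead}, $\tau_\low$ is annihilated by all $\psi[r]$ with $\psi\in\h'$ and $r>0$. So it is a polynomial in the $\phi[-r]$ with $\phi\in\h''$ and $r>0$. This settles the case $\h''=0$.

Otherwise take $a\in V$ of weight $h+2$ with symbol $G$. By Lemma \ref{lem-lead}, we have $a_{(0)}^{h+2}=a_{(0)}^{h+1}=0$. The next part has degree $0$, and it is
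\[a_{(0)}^h=\tfrac12\Res\,\lambda:(\hat x\midd H\hat x):+\,c'.\]
This operator annihilates $\D_\low=1$, so $c'=0$. Since $G$ is invariant of degree $h+2$, the operator $H$ commutes with $\sigma$, and $a_{(0)}^h$ is the derivation $\phi[-r]\mapsto r\,(H\phi)[-r]$. In suitable variables it multiplies every nonconstant monomial in the $\phi[-r]$, $\phi\in\h''$, by a positive number. So $\tau_\low$ is constant.
\end{prf}

We may of course multiply $G$ by a nonzero constant. If $\bar V=R$, the lemma applies with $\h''=0$.

\begin{prfn}{Lemma \ref{lem-key}}
The weight of $u$ is $3$ or $4$ in type $A$, $4$ in type $D$ or $5$ in type $D_5$, $5$ or $6$ in type $E_6$, $6$ in type $E_7$, and $8$ in type $E_8$. Except in type $D_4$, the primary vectors of this weight $d$ form a line. Then $u$ has parity $(-1)^d$, and for every $f\in R_d$ a combination of $u$ and $(\omega_{(-1)})^{d/2}1$ (the latter only for even $d$) gives an element $a\in V$ of weight $d$, parity $(-1)^d$ and symbol $f$. By (F1), its vector field $a_2$ is a multiple of $I_1^kx$, or zero. So \eqref{third} with $b=a$ shows that
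\begin{equation}\label{hess}
R_d\subset\bar V,\qquad \tr(f''f'')\in\bar V\quad\mbox{for all } f\in R_d.
\end{equation}
In types $A$ and $D$ we use the usual coordinates and write $p_k=\sum_jx_j^k$. In type $A$ there are $h$ coordinates, $p_1=0$, and
\begin{equation}\label{pp}
p_k\circ p_l=kl\left(p_{k+l-2}-\frac{p_{k-1}p_{l-1}}h\right).
\end{equation}

\medskip\noindent\textbf{Case 1: type $A$, weight $3$.} Applying $p_3\circ$ repeatedly, we get $\bar V=R$ from \eqref{pp}.

\medskip\noindent\textbf{Case 2: type $E$, weight $d=d_2$.} Let $f\in R_d$ be real, harmonic and nonzero. We claim that $\tr(f''f'')$, which has degree $6$, $8$ or $12$, is indecomposable. If not, then on the real unit sphere
\[\tr(f''f'')=c_0+c_1f\]
for some constants $c_0,c_1$, with $c_1=0$ in type $E_6$. Let $y$ be a real unit vector whose stabilizer in $W$ acts irreducibly on $y^\perp$. Then $f''(y)$ acts on $y$ as $d(d-1)f(y)$. It acts on $y^\perp$ as a scalar, and its trace is zero. Hence
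\[\frac{\ell\,d^2(d-1)^2}{\ell-1}\,f(y)^2=c_0+c_1f(y).\]

In type $E_6$ we take $y$ proportional to a root, with stabilizer of type $A_5$. Since $d$ is odd, $f(y)=0$. So $c_0=0$, and $f''$ vanishes, which is absurd.

In types $E_7$ and $E_8$ it suffices to find three such vectors at which $f$ takes distinct values. We use the fundamental weights $y$ with the stabilizers listed below. The third column gives the numbers of roots with $(\alpha\midd y)=1,2,3$.
\[\renewcommand{\arraystretch}{1.15}
\begin{array}{c|c|c|c}
\mbox{stabilizer}&(y\midd y)&\mbox{roots}&\sum_{\alpha\in\Phi}(\alpha\midd y)^d/(y\midd y)^{d/2}\\ \hline
D_6\subset E_7&2&32,\ 1,\ 0&24\\
E_6\subset E_7&3/2&27,\ 0,\ 0&16\\
A_6\subset E_7&7/2&35,\ 7,\ 0&1104/49\\ \hline
E_7\subset E_8&2&56,\ 1,\ 0&39\\
D_7\subset E_8&4&64,\ 14,\ 0&57/2\\
A_7\subset E_8&8&56,\ 28,\ 8&933/32
\end{array}\]
The invariant $\sum_\alpha(\alpha\midd x)^d$ is a combination of $f$ and $I_1^{d/2}$, so $f$ takes three distinct values as required. This proves the claim.

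By \eqref{hess}, $\bar V$ contains indecomposable invariants of degrees $d$ and $2d-4$. By (F2), applying $f\circ$ to them gives indecomposable invariants of the degrees
\[\begin{array}{lll}
E_6:&5,\ 8;&6,\ 9,\ 12,\\
E_7:&6,\ 10,\ 14,\ 18;&8,\ 12,\\
E_8:&8,\ 14,\ 20;&12,\ 18,\ 24,\ 30.
\end{array}\]
So $\bar V=R$.

\medskip\noindent\textbf{Case 3: type $E_6$, weight $6$.} We use the subsystem $3A_2$. In suitable orthonormal coordinates $y_i,z_i$ ($i\in\Z/3$), the $27$ weights of a minuscule representation are $\mu_{i,j}-\mu_{i+1,k}$, where
\[\mu_{i,j}=\sqrt{2/3}\,\left(y_i\cos\tfrac{2\pi j}3-z_i\sin\tfrac{2\pi j}3\right),\quad j\in\Z/3.\]
Put $r_i=y_i^2+z_i^2$ and $s_i=y_i^3-3y_iz_i^2$. Then $\frac{15}2(x\midd x)^3$ minus three times the sum of the sixth powers of these weights is
\[f=\sum_i(3r_i^3-s_i^2)+45\,r_1r_2r_3+10\sum_{i<j}s_is_j.\]
Let $\iota=\sqrt{-1}$, and consider the point with $y_1=1$, $y_2=\iota$ and all other coordinates zero. There $I_1=0$, and the nonzero components of $\nabla f$ are $12-30\iota$ and $12\iota-30$. In the coordinates $y_1,y_2,z_1,z_2,y_3,z_3$ we have
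\[\frac{f''}{30}=\begin{pmatrix}2-2\iota&-3\\-3&2+2\iota\end{pmatrix}\oplus\mathrm{diag}(1+2\iota,\,1-2\iota,\,-3,\,-3).\]
So $f\circ f=-1440\iota$ and $\tr(f''f'')=27000$ at this point, and neither polynomial is divisible by $I_1$.

It follows that $\tr(f''f'')$ is indecomposable of degree $8$. By \eqref{hess} and (F2), $\bar V$ contains indecomposable invariants of degrees $2,6,8,12$. Let $\h'$ be the span of their gradients at $\xi$. Since $R_{10}=\C I_2^2+I_1R_8$, where $\deg I_2=5$, and $f\circ f\in\bar V$, we get $I_2^2\in\bar V$. Hence
\[G=\tfrac12\,f\circ I_2^2=I_2J\in\bar V,\quad J=f\circ I_2,\]
and $J$ is indecomposable of degree $9$ by (F2). The vectors $\nabla I_2(\xi)$ and $\nabla J(\xi)$ are eigenvectors of $\sigma$ with eigenvalues $\zeta^4$ and $\zeta^8$. They are isotropic, their scalar product is nonzero, and they span $\h''=(\h')^\perp$. So $G''(\xi)$ is a nonzero multiple of the projection onto $\h''$. Since $\deg G=14=h+2$, Lemma \ref{lem-crit} applies.

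\medskip\noindent\textbf{Case 4: type $D$.} The element $\pi=x_1\cdots x_\ell\in\F$ belongs to $\W$ \cite[Section 2]{BM}. It is primary, and the Wick theorem gives
\begin{equation}\label{pf}
\overline{\pi_{(2\ell-5)}\pi}=\sum_{i<j}x_i^2x_j^2=\tfrac12(p_2^2-p_4).
\end{equation}
We first show that we may assume $p_4\in\bar V$. For $\ell\ge5$ and weight $4$ this is \eqref{hess}. For $\ell=5$ and weight $5$ it follows from \eqref{pf}, as $u$ is a multiple of $\pi$.

For $\ell=4$, the primary vectors of weight $4$ form the two-dimensional irreducible representation $R_4/\C I_1^2$ of the triality group $S_3$. The map $u\mapsto\overline{u_{(3)}u}$ is an equivariant quadratic map of this space to itself, and it is nonzero by \eqref{pf}. In coordinates $(y,z)$ which diagonalize a $3$-cycle and are exchanged by a transposition, it is therefore a nonzero multiple of $(y,z)\mapsto(z^2,y^2)$. If $y^3\ne z^3$, then $u$ and its image span the space. If $y^3=z^3$, then $u$ is fixed by a transposition. The fixed lines of the transpositions are spanned by $p_4$ and its images under triality. So in one of the three systems of usual coordinates we have $p_4\in\bar V$, and we use this system.

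Since $p_4\circ p_{2k}=8k\,p_{2k+2}$, all $p_{2k}$ lie in $\bar V$. Hence so does $G=\bar\pi^2$, which has degree $2\ell=h+2$. As $\ell<h$, we have $\bar\pi(\xi)=0$. As $\xi$ lies on no reflection hyperplane, exactly one of its coordinates vanishes, say the last. The vectors $\nabla p_{2k}(\xi)$, $1\le k<\ell$, span the hyperplane $\h'=\{x_\ell=0\}$, and $G''(\xi)$ is a nonzero multiple of the projection onto the last axis. So Lemma \ref{lem-crit} applies.

\medskip\noindent\textbf{Case 5: type $A$, weight $4$.} Here $h\ge4$. Take an even $a\in V$ of weight $4$ with symbol $p_4$. Then $b=\frac1{16}a_{(1)}a$ is even and has symbol $g=p_6-p_3^2/h$. By (F1), we have $a_2\in\C x$ and $b_2\in\C\nabla p_4+\C p_2x$. So \eqref{third} gives $\tr(p_4''g'')\in\bar V$. A direct calculation gives, modulo $p_2R_4\subset\bar V$,
\[\tr(p_4''p_6'')\equiv360\left(1-\tfrac2h\right)p_6,\quad
\tr\big(p_4''(p_3^2)''\big)\equiv144\left(1-\tfrac2h\right)p_3^2+216\,p_6.\]
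Therefore
\[\tr(p_4''g'')\equiv\frac{216\,(h-3)}{h^2}\,p_3^2\quad \mbox{modulo } p_2R_4+\C g,\]
and so $p_3^2\in\bar V$. By \eqref{pp}, $\bar V$ also contains, for every even $k\le h$, an invariant $f_k\equiv p_k$ modulo $R_+^2$. Put $\chi_k=\nabla p_k(\xi)$ for $2\le k\le h$. These vectors form a basis of $\h$, we have $\nabla f_k(\xi)=\chi_k$, and
\[(\chi_k\midd\chi_l)=kl\,p_h(\xi)\,\delta_{k+l,h+2},\quad p_h(\xi)\ne0.\]

Suppose first that $h$ is even. By \eqref{pp} and the Leibniz rule,
\[G=(p_4\circ)^{(h-4)/2}\,p_3^2\equiv\sum_{k=3,5,\dots,h-1}c_k\,p_k\,p_{h+2-k}\quad\mbox{modulo } R_+^3,\]
with all $c_k>0$. The elements of $R_+^3$ of degree $h+2$ vanish to third order at $\xi$. So $G''(\xi)$ annihilates $\chi_k$ for even $k$, and for odd $k$ it multiplies $\chi_k$ by a positive multiple of $p_h(\xi)$. Thus Lemma \ref{lem-crit} applies to $G/p_h(\xi)$.

Suppose now that $h$ is odd. Let $\tau\ne0$ be a solution. By \eqref{lead}, $\tau_\low$ is annihilated by the positive modes of $\chi_k$ for even $k$. We show that the same holds for odd $k$, so that $\tau_\low$ is constant. Put $\p_k=D_{f_{k-1}}$ for odd $k$ with $3\le k\le h$. For $I\in R$ we have $\p_kI=(f_{k-1}''\nabla I\midd x')$, which is an invariant $1$-form evaluated on $x'$. By (F1), $\p_k$ therefore preserves the algebra of polynomials in the $T^np_j$, $2\le j\le h$, and
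\[\p_kp_3=\kappa_k\,Tp_k+\sum_{j<k}g_j\,Tp_j,\quad g_j\in R_{k-j}.\]
Putting $x'=x$ and using \eqref{pp}, we find $\kappa_k=3(k-1)(k-2)/k\ne0$. By Lemma \ref{lem-wick}, $V$ contains an element $e$ of weight $h+k+2$ and length at most $h+k$, whose part of length $h+k$ is
\[A=\p_h\p_k(p_3^2)=2(\p_hp_3)(\p_kp_3)+2p_3\,\p_h\p_kp_3.\]

On the curve $\gamma$ we have $p_h=p_h(\xi)\lambda$, and $p_j=0$ for $j<h$. The polynomial $\p_h\p_kp_3$ has length less than $2h$ and contains two derivatives. So each of its monomials is $T^2p_h$ or contains some $T^np_j$ with $j<h$, and it vanishes on $\gamma$. Since $p_3$ vanishes there too, the second summand of $A$ has zero value and zero first variation at $\gamma$. The same holds for the terms $g_j\,Tp_j$. It follows that $A(\gamma)$ is constant, and that
\[dA_\gamma(\hat x)=C\,\p_\lambda\Big(\lambda^{\frac{k-1}h}\big(\chi_k\midd\hat x(\lambda)\big)\Big),\quad C=2(1+\delta_{k,h})\,\kappa_h\kappa_k\,p_h(\xi)\ne0.\]
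By Lemma \ref{lem-lead}, for $m\ge0$ the leading part of $e_{(m+1)}$ is $-(m+1)\,C\,\chi_k[m+\frac{k-1}h]$. This proves the assertion, and the lemma.
\end{prfn}

\section{Regular and exceptional generators}\label{sec-5}

Throughout this section $\ell\ge2$. We first show that the hypothesis of Theorem \ref{main-thm} (b) is usually satisfied.

\begin{lem}\label{lem-generic}
Condition {\rm(R1)} holds for every real quasi-primary generator which is even or odd. Condition {\rm(R2)} holds for every generator of weight at most $d_2+1$. In each weight $d_i$, the regular generators contain a dense Zariski open set.
\end{lem}
\begin{prf}
For a quasi-primary $w$ of weight $d$, the Ward identity gives $w_{(2d-3)}w=\pm\frac{2d}\ell\langle w,w\rangle\,\omega$, where $\langle\ ,\ \rangle$ is the invariant bilinear form. On real vectors of a fixed parity this form is, up to sign, the positive definite Hermitian form of $\F$. This proves the first assertion. It also shows that (R1) is the nonvanishing of a nonzero quadratic form.

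Let $U$ be the Virasoro submodule generated by the low primary vectors. It is a sum of isotypic components of $\W$. By complete reducibility, (R2) holds whenever $w^\circ$ has a nonzero component in $U$. For a generator of weight $d_2$ or $d_2+1$ this is the case, since $w^\circ\notin\Vir$. The Verma modules with $c>1$ and positive highest weight are irreducible \cite{KR}, so they contain quasi-primary vectors at every level greater than $1$. Hence in each weight $d\ge d_2+2$ the component of $w^\circ$ in $U$ vanishes only on a proper linear subspace.
\end{prf}

We now give explicit systems. Let $O$ be the set of weights of the vector representation in types $A$ and $D$, the set of weights of a minuscule representation in types $E_6$ and $E_7$, and $\Phi$ in type $E_8$. Put $\delta=\frac12(\mu\midd\mu)$ for $\mu\in O$, and
\[E(y,z)=\sum_{\mu\in O}\exp\Big(\sum_{n\ge1}\frac{y^n-z^n}n\,\mu\,t^{-n}\Big)=\sum_{k,l\ge0}E_{k,l}\,y^kz^l.\]
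In type $E_8$ we add $8+(y-z)^2(e^{yT}x\midd e^{zT}x)$ to the middle expression. The $E_{d,0}$ are the elements of $\W$ constructed by I.~Frenkel \cite{Fr} and by Bakalov and Milanov \cite[Section 2]{BM}. The symbol of $E_{d,0}$ is a multiple of $\sum_{\mu\in O}(\mu\midd x)^d$. These power sums give basic invariants, together with $\bar\pi$ in type $D$; for type $E$ see \cite{Me}. So the $E_{d,0}$ of the appropriate weights, together with $\pi$ in type $D$, form a system of generators.

\begin{lem}
The quasi-primary parts of these generators are regular.
\end{lem}
\begin{prf}
They are real, and each is even or odd, so (R1) holds. For $\pi$, condition (R2) follows from \eqref{pf}. The series $E$ is $(y-z)^{2\delta}$ times a sum of products of two primary fields of weight $\delta$, applied to the vacuum. Hence $E(y,z)=e^{zT}E(y-z,0)$, and
\[L_1E=(y^2\p_y+z^2\p_z)E,\quad L_2E=\big(y^3\p_y+z^3\p_z+\delta(y-z)^2\big)E.\]
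The first relation gives $(-1)^lE_{k,l}\equiv\binom{k+l}lE_{k+l,0}$ modulo $T\W$. The second shows that
\[q_d=\sum_{k+l=d,\ k,l\ge1}\frac{(-1)^lE_{k,l}}{(k-1)!\,(l-1)!}\]
is quasi-primary, so it is a positive multiple of $E_{d,0}^\circ$. The third gives
\[L_2E_{k,l}=(k-2+\delta)E_{k-2,l}+(l-2+\delta)E_{k,l-2}-2\delta E_{k-1,l-1},\]
where terms with a negative index are zero. Modulo $T\W$, all terms of $L_2q_d$ are thus positive multiples of $E_{d-2,0}$. So the Virasoro submodule generated by $q_d$ contains $q_{d-2}$ for $d\ge4$. Starting from a generator of weight $d\ge d_2$, we reach $q_{d_2}$ or $q_{d_2+1}$. In each type this element is again a generator, and it satisfies (R2) by Lemma \ref{lem-generic}.
\end{prf}

For example, let $u$ be the real primary generator of lowest weight greater than $2$, and take $u=\pi$ in type $D_4$. Then $\D$ is determined by the two equations $L_{-1}\tau=u_{(m)}\tau=0$, with
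\[\begin{array}{c|ccccc}
X_\ell&A_\ell&D_\ell&E_6&E_7&E_8\\ \hline
m&5&7&9&11&15
\end{array}\]
The proof of (b) uses only (R1) for $w_j$ and (R2) for $w_i$. So the three equations \eqref{three} with $i=2$ determine $\D$ for \emph{every} system of generators. It remains to show that this is not true for all $i$.

\begin{prfn}{Theorem \ref{main-thm} (c)}
We embed $\Phi$ in a root system $\Phi'$ of the same rank, of type $E_7$ for $A_7$ and of type $E_8$ for $A_8$ and $D_8$. For $A_7$ the additional roots are the sums of four distinct coordinates. For $A_8$ they are, up to sign, the sums of three distinct coordinates. For $D_8$ they are the vectors $\frac12(\pm1,\dots,\pm1)$ with an even number of minus signs. The $\W$-algebra $\W'$ of $\Phi'$ is contained in $\W$.

Take $w\in\W'$ of weight $8$ with symbol $\sum_{\alpha\in\Phi'}(\alpha\midd x)^8$. In type $A$, the sum of the eighth powers of all sums of $k$ distinct coordinates is congruent modulo $R_+^2$ to $\sum_{j=1}^k(-1)^{j-1}j^7\binom h{k-j}\,p_8$. So $\bar w\equiv-2400\,p_8$ for $A_7$, and $\bar w\equiv2160\,p_8$ for $A_8$. For $D_8$ the coefficient of $x_1\cdots x_8$ in $\bar w$ is nonzero. In each case $\bar w$ is indecomposable in $R$, so $w$ belongs to a system of generators of $\W$. It suffices to show that the constraints of $\W'$ do not determine $\D$.

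Put $v_k=(\zeta^k,\zeta^{2k},\dots,\zeta^{hk})$ in type $A$, and $v_k=(\zeta^k,\dots,\zeta^{7k},0)$ for odd $k$ in type $D_8$. All Coxeter transformations are conjugate, so we may assume that $\sigma v_k=\zeta^kv_k$, and in type $D_8$ that $\sigma e_8=-e_8$, where $e_8$ is the last unit vector. Then $\xi$ is proportional to $v_1$. We choose an element $g$ of the Weyl group of $\Phi'$, and two integers $d,k$, as follows.
\begin{itemize}
\item For $A_7$, $g$ is the reflection in the root $\frac12v_4$, and $(d,k)=(3,3)$.
\item For $A_8$, $g$ is the product of the reflections in the roots $x_1+x_4+x_7$ and $x_2+x_5+x_8$, and $(d,k)=(3,2)$. This is a rotation of order $3$ in the plane spanned by $v_3$ and $v_6$.
\item For $D_8$, $g$ is the reflection in the root $\frac12(v_7+e_8)$, and $(d,k)=(4,5)$.
\end{itemize}
In each case $g$ commutes with $\sigma$ and fixes $v_1$, $v_{d-1}$ and $v_k$, but it does not fix $v_{k+d-2}$.

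Let $g$ act on $\hat M$ by the linear change of variables $\phi[r]\mapsto(g\phi)[r]$. Since $g\xi=\xi$, we have $g\,a_{(n)}\,g^{-1}=(ga)_{(n)}$ for all $\sigma$-invariant $a\in\F$. As $g$ fixes $\W'$ pointwise, the series $g\D$ satisfies the constraints of $\W'$. Its constant term is $1$, so we need only show that $g\D\ne\D$.

Take $a\in\W$ of weight $d$ with symbol $p_d$, and put $b=a-ga$. If $g\D=\D$, then $b_{(0)}\D=0$. The vector $\nabla p_d(\xi)$ is proportional to $v_{d-1}$, so $\bar b$ vanishes to second order at $\xi$. The vector $p_d''(\xi)v_k$ is a nonzero multiple of $v_{k+d-2}$. So $H=\bar b''(\xi)$ maps $v_k$ to a nonzero multiple of $v_{k+d-2}-gv_{k+d-2}$. By Lemma \ref{lem-lead}, the leading part of $b_{(0)}$ is $b^{d-2}_{(0)}$, and the quadratic part of $b^{d-2}_{(0)}1$ is
\[\frac12\sum_{m_i+m_j=h+2-d}(\phi^i\midd H\phi^j)\,t^{i,0}t^{j,0}.\]
It is nonzero, because $Hv_k\ne0$ and $k+d-2<h$. This contradicts $b_{(0)}\D=0$, and the theorem is proved.
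\end{prfn}

\begin{rmk}\label{open}
Two questions are left open. The first concerns the finitely many sets excluded from Theorem \ref{main-thm} (b). The operators $L_{-1}$ and $W_{i,0}$ commute, so by Lemma \ref{lem-free} the system \eqref{two} does not determine $\D$ when $m=0$. We have not decided the range $1\le m\le2m_i$. Second, we do not know whether the subalgebras $\W'$ above account for all generators for which \eqref{three} fails to determine $\D$.
\end{rmk}

\end{document}
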